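\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the classification of typical representations for $\GL_3(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Nadimpalli's classification of the typical representations of $\GL_3(F)$, for a non-Archimedean local field $F$ with more than two residue classes. As in his work, the inertial classes with Levi subgroup $\GL_{n-1}(F)\times F^\times$ and the principal series are treated for all $n$. The main step is a comparison of two traces of one diagonal matrix. The proof also covers the principal series for $n>3$ when the residue field has three elements, a case which he left open.
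\end{abstract}
\maketitle

\section{Introduction}

Fix a non-Archimedean local field $F$, with ring of integers $\oo$ and a residue field of $q$ elements. Put $G=\GL_n(F)$ and $K=\GL_n(\oo)$. The cuspidal support of an irreducible smooth representation of $G$, taken up to conjugation and unramified twist, is its \emph{inertial support} $s=[M,\sigma]$. An irreducible smooth representation of $K$ is \emph{typical} for $s$ if every irreducible representation of $G$ containing it has inertial support $s$.

Bushnell and Kutzko \cite{BK93,BK99} attach to each $s$ a type $(J,\lambda)$, which can be conjugated so that $J\subseteq K$. The constituents of $\ind_J^K\lambda$ are then typical, and the problem is to decide whether there are others. Henniart \cite{Hen} solved it for $n=2$, Pa\v{s}k\={u}nas \cite{Pas} for cuspidal classes, and Nadimpalli \cite{N1} for classes of depth zero. For other groups, see \cite{Lat,LN,MN}. The subject of this article is the following three theorems of Nadimpalli \cite{N2}. In each, $(J,\lambda)$ is any Bushnell--Kutzko type for $s$ with $J\subseteq K$.

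\begin{theorem}\label{A}
Suppose that $n>2$, $q>2$ and $s=[M,\sigma]$ with $M=\GL_{n-1}(F)\times F^\times$. Then $\ind_J^K\lambda$ is irreducible and is the only typical representation for $s$. It occurs exactly once in $i_P^G\sigma$, for each parabolic subgroup $P$ with Levi factor $M$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $q>2$ and $s=[T,\chi]$, with $T$ the diagonal torus. The typical representations for $s$ are the irreducible constituents of $\ind_J^K\lambda$. Each has the same multiplicity there as in the principal series $i_B^G\chi$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that $n=3$ and $q>2$. For every inertial class $s$, the typical representations for $s$ are the irreducible constituents of $\ind_J^K\lambda$.
\end{theorem}

For $n>3$, Theorem \ref{B} is proved in \cite{N2} only when $q>3$. The case $q=3$ is stated there as an expectation, at the end of Section 4.

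The proof in \cite{N2} filters a parabolically induced representation by means of several families of compact open subgroups. It decomposes each layer by Clifford theory, and computes stabilisers in order to find the unwanted constituents in other Bernstein components. We start instead from a typical representation $V$ and compare two subspaces of $\Hom_{\mathbb C}(\lambda,V)$: the vectors fixed by a pro-$p$ subgroup of $J$, and those fixed by its block upper triangular part. By a counting argument, a suitable diagonal matrix of order $q-1$ has the same trace on both. Because $V$ is typical, this matrix acts trivially, so the two spaces have the same dimension. This proves Theorem \ref{A}. Applied one block at a time, it also proves Theorem \ref{B}, given a lemma which deals with characters having a tamely ramified ratio. That lemma can be bypassed when $q>3$ (Remark \ref{shortcut}).

Like \cite{N2}, we take for granted the construction of the types and Pa\v{s}k\={u}nas's theorem on cuspidal classes. We use no result of \cite{Hen}, \cite{N1} or \cite{N2}, and nothing about strata, lattice sequences or $\beta$-extensions.

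\subsection*{Attribution}
Lemma \ref{levi} is a form of the reduction in \cite[Proposition 2.3]{N1}. The trace argument replaces the twists by tame characters used in \cite{Hen,N2}. The count behind it, Lemma \ref{trace}, is classical in the theory of coprime actions; compare \cite{Gla}. Lemma \ref{tame} reproves what we need of the depth-zero theorem of \cite{N1}. Its comparison with cuspidal representations of $\GL_2$ goes back to \cite{Cas,Hen}, and its use of parahoric subgroups along a line in the building is in the spirit of \cite{Lat,LN}.

\section{Preliminaries}

Let $\pp$ be the maximal ideal of $\oo$, $k$ the residue field, $p$ its characteristic and $\nu$ the normalised valuation. Fix a root of unity $\zeta\in\oo^\times$ of order $q-1$. \textbf{We assume throughout that $q>2$}, so that $\zeta-1$ is a unit. Let $K(m)$ be the principal congruence subgroup of level $m$. For a subgroup $S$ of $G$, put $S(\oo)=S\cap K$ and $S(\pp)=S\cap K(1)$. Representations are smooth and complex; $\ind$ denotes compact induction and $i_P^G$ normalised parabolic induction. Standard parabolic subgroups are block upper triangular, and standard Levi subgroups are block diagonal.

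Write $s=[M,\sigma]$, where $P=MU$ is standard with opposite $M\bar U$, and $\sigma=\boxtimes_i\sigma_i$ is irreducible and cuspidal. For an irreducible representation $V$ of $K$, put
\[
m(V)=\dim\Hom_K(V,i_P^G\sigma).
\]
This depends only on $V$ and $s$, because the composition factors of $i_P^G\sigma$ depend only on the conjugacy class of $(M,\sigma)$ \cite[Theorem 2.9]{BZ}. An irreducible representation of a compact open subgroup always occurs in an irreducible representation of the whole group, namely in an irreducible quotient of its compact induction. In particular $m(V)>0$ if $V$ is typical for $s$.

\subsection{Types}
A \emph{type} for $s$ will mean a $G$-conjugate of a Bushnell--Kutzko type for $s$. A type $(J,\lambda)$ attached to $(M,\sigma)$ is a $G$-cover of a product $(J_M,\lambda_M)$ of maximal simple types contained in $\sigma$ \cite{BK99}. We need only the following properties; see \cite[\S\S6--8]{BK98}.
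\begin{enumerate}
\item[(T1)] An irreducible representation of $G$ contains $\lambda$ if and only if its inertial support is $s$. Hence all constituents of $\ind_J^K\lambda$ are typical when $J\subseteq K$.
\item[(T2)] We have $J=(J\cap U)J_M(J\cap\bar U)$. The representation $\lambda$ is trivial on the outer factors and restricts to $\lambda_M$ on $J_M=J\cap M$. The group $J_M$ contains the maximal compact subgroup of the centre of $M$.
\item[(T3)] For every representation $\pi$ of $G$, projection onto the Jacquet module gives an isomorphism $\Hom_J(\lambda,\pi)\simeq\Hom_{J_M}(\lambda_M,\pi_U)$.
\end{enumerate}

\begin{theorem}[Pa\v{s}k\={u}nas {\cite[Theorem 8.1]{Pas}}]\label{pas}
If $M=G$ and $J\subseteq K$, then $\ind_J^K\lambda$ is irreducible, is the only typical representation for $[G,\sigma]$, and occurs exactly once in $\sigma$.
\end{theorem}

For general $M$, let $\tau_i$ be the typical representation contained in $\sigma_i$, and put $\tau=\boxtimes_i\tau_i$. Then $\tau$ occurs once in $\sigma$, and $\tau\simeq\ind_{J_M}^{M(\oo)}\lambda_M$ whenever $J_M\subseteq K$.

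For a standard parabolic subgroup $Q=LR$ with unipotent radical $R$, and an irreducible representation $\pi$ of $L$, the Iwasawa decomposition and Frobenius reciprocity give
\begin{equation}\label{frob}
\Hom_K(V,i_Q^G\pi)\simeq\Hom_{L(\oo)}(V^{R(\oo)},\pi).
\end{equation}
If $V$ is typical for $s$ and this space is non-zero, then the cuspidal support of $\pi$ belongs to $s$.

\begin{lemma}\label{levi}
Let $V$ be typical for $s$.
\begin{enumerate}
\item Each irreducible $M(\oo)$-constituent of $V^{U(\oo)}$ occurs in a representation of $M$ obtained from $\sigma$ by permuting factors of equal size.
\item If $J_M\subseteq K$, then $m(V)=\dim\Hom_{J_M}(\lambda_M,V^{U(\oo)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau'=\boxtimes_i\tau_i'$ be a constituent, and let $\sigma'=\boxtimes_i\sigma_i'$ be any irreducible representation of $M$ containing it. By \eqref{frob}, the cuspidal support of $\sigma'$ belongs to $s$. So the $\sigma_i'$ are the $\sigma_i$, up to order and unramified twists. This proves (1).

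Suppose that $\tau'$ occurs in $\sigma$ itself. For a given $i$ we may then take $\sigma_j'=\sigma_j$ for all $j\ne i$, and it follows that every irreducible $\sigma'_i$ containing $\tau_i'$ is an unramified twist of $\sigma_i$. Thus $\tau'=\tau$ by Theorem \ref{pas}. By \eqref{frob}, $m(V)$ is therefore the multiplicity of $\tau$ in $V^{U(\oo)}$, which gives (2).
\end{proof}

Our goal, for a type with $J\subseteq K$, is the equality
\begin{equation}\label{goal}
\dim\Hom_J(\lambda,V)=m(V)\qquad\text{for every $V$ typical for $s$.}
\end{equation}
Since $m(V)>0$, it says that each typical representation occurs in $\ind_J^K\lambda$, and does so as often as in $i_P^G\sigma$. We are free to choose the type.

\begin{lemma}\label{change}
If \eqref{goal} holds for one type for $s$ contained in $K$, then it holds for all of them, and
\begin{equation}\label{squares}
\sum_{V\ \mathrm{typical}}m(V)^2=\dim\Hom_{M(\oo)}\bigl(\tau,(i_P^G\sigma)_U\bigr).
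\end{equation}
\end{lemma}

\begin{proof}
Let $(J,\lambda)$ be any type for $s$ with $J\subseteq K$, and let $F^n=\bigoplus W_i$ be the decomposition defining its Levi subgroup. By (T2), $J$ contains the element acting by $\zeta$ on $W_i$ and by $1$ on the other summands. As $\zeta-1$ is a unit, $\oo^n=\bigoplus(\oo^n\cap W_i)$. After conjugating in $K$, we may thus assume that the type is attached to $(M,\sigma)$.

Put $d(V)=\dim\Hom_J(\lambda,V)$. Embed a typical $V$ in a representation $\pi$ of $G$. The injection $\Hom_J(\lambda,V)\to\Hom_{J_M}(\lambda_M,\pi_U)$ given by (T3) factors through $\Hom_{J_M}(\lambda_M,V^{U(\oo)})$, by averaging over $U(\oo)$. Hence $d(V)\le m(V)$ by Lemma \ref{levi}(2). On the other hand, (T1) and (T3) give
\[
\sum_{V\ \mathrm{typical}}d(V)m(V)=\dim\Hom_J(\lambda,i_P^G\sigma)=\dim\Hom_{M(\oo)}\bigl(\tau,(i_P^G\sigma)_U\bigr).
\]
The right side is finite and independent of the type. If $d=m$ for one type, we get \eqref{squares}, and this forces $d=m$ for every other type.
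\end{proof}

\subsection{The trace argument}

\begin{lemma}\label{trace}
In a finite group, let $H$ be a $p$-subgroup normalised by an element $z$ of order prime to $p$, and let $C$ be the centraliser of $z$ in $H$. For every finite-dimensional representation $E$ of the group,
\[
\tr(z\mid E^H)=\tr(z\mid E^C).
\]
\end{lemma}

\begin{proof}
For $h\in H$, every element of $h(zC)h^{-1}$ has prime-to-$p$ part $hzh^{-1}$. As $h$ runs over $H/C$, these subsets of $zH$ are therefore disjoint. Each has $|C|$ elements, so they partition $zH$. The character of $E$ thus has the same average on $zH$ as on $zC$, and these averages are the two traces.
\end{proof}

Given a standard parabolic subgroup $Q$ with $r$ blocks, let $z_a$, for $1\le a\le r$, be the diagonal matrix equal to $\zeta$ on the $a$-th block and to $1$ elsewhere.

\begin{proposition}\label{key}
Let $H$ be an open pro-$p$ subgroup of $K$ normalised by $z_1,\dots,z_r$, and let $E$ be a finite-dimensional representation of $\langle z_1,\dots,z_r\rangle H$. If every $z_a$ acts trivially on $E^{H\cap Q}$, then $E^{H\cap Q}=E^H$.
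\end{proposition}

\begin{proof}
Choose $m$ such that $K(m)$ lies in $H$ and acts trivially on $E$. Let $Q_a$ be the standard parabolic subgroup obtained by merging the first $a$ blocks of $Q$, so that $Q_1=Q$ and $Q_r=G$. In $\GL_n(\oo/\pp^m)$, put $H_a=(H/K(m))\cap Q_a(\oo/\pp^m)$. This is the image of $H\cap Q_a$.

Let $2\le a\le r$. Since $\zeta-1$ is a unit, a matrix commuting with $z_a$ vanishes in the blocks $(a,b)$ with $b<a$. Hence $z_a$ has the same centraliser in $H_a$ as in $H_{a-1}$. It acts trivially on $E^{H_a}\subseteq E^{H_{a-1}}\subseteq E^{H\cap Q}$, so Lemma \ref{trace} gives
\[
\dim E^{H_a}=\tr(z_a\mid E^{H_a})=\tr(z_a\mid E^{H_{a-1}})=\dim E^{H_{a-1}}.\qedhere
\]
\end{proof}

We say that a type attached to $(M,\sigma)$ is \emph{in good position} if
\[
J\cap U=U(\oo),\qquad J_M\subseteq K,\qquad J\cap\bar U\subseteq K(1).
\]
Given such a type and a typical $V$, put
\begin{equation}\label{HE}
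H=J\cap U(\oo)K(1),\qquad E=\Hom_{\mathbb C}(\lambda,V).
\end{equation}
Then $E$ is a representation of $J$, and $H$ is an open normal pro-$p$ subgroup of $J$ with $J=(J\cap P)H$. By Lemma \ref{levi}(2), $m(V)=\dim E^{J\cap P}$. So \eqref{goal} will follow from the inclusion
\begin{equation}\label{incl}
E^{J\cap P}\subseteq E^H.
\end{equation}

\section{Inertial classes with Levi subgroup of type $(n-1,1)$}

In this section $n>2$ and $M=\GL_{n-1}(F)\times F^\times$.

\subsection{The choice of a type}

\begin{lemma}\label{position}
Every type attached to $(M,\sigma)$ has an $M$-conjugate in good position.
\end{lemma}

\begin{proof}
The compact open subgroup $J\cap U$ of $U\simeq F^{n-1}$ is stable under $\oo^\times$ by (T2), so it is an $\oo$-lattice. Conjugating in $M$, we make it equal to $\oo^{n-1}$. The compact group $J_M$ normalises this lattice, and hence lies in $K$. Finally, suppose that $J\cap\bar U$ has an element whose lower left block $y$ is not in $\pp^{n-1}$. Choose $x\in\oo^{n-1}$ with $yx=-1$. Then $J$ contains
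\[
\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}=\begin{pmatrix}1&x\\y&0\end{pmatrix}.
\]
This contradicts (T2), because elements of $UM\bar U$ have non-zero lower right entry.
\end{proof}

\subsection{Uniqueness of the typical representation}

\begin{proof}[Proof of Theorem \ref{A}]
Take a type in good position and a typical $V$, and define $H$ and $E$ by \eqref{HE}. The two blocks of $M$ have different sizes. So by Lemma \ref{levi}(1), the elements $z_1,z_2$ act on $V^{U(\oo)}$ through the central character of $\sigma$, as they do on $\lambda$. They therefore act trivially on $\Hom_{\mathbb C}(\lambda,V^{U(\oo)})$, which contains $E^{H\cap P}$. Proposition \ref{key} gives $E^{J\cap P}\subseteq E^{H\cap P}=E^H$. This is \eqref{incl}, so \eqref{goal} holds, for every type in $K$ by Lemma \ref{change}.

Since $M$ is its own normaliser in $G$, the geometric lemma \cite[2.12]{BZ} shows that $(i_P^G\sigma)_U$ is an unramified twist of $\sigma$. The right side of \eqref{squares} is thus $1$. Hence there is exactly one typical $V$, it has $m(V)=1$, and $\ind_J^K\lambda\simeq V$ by \eqref{goal} and (T1).
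\end{proof}

\section{Principal series components}

Now $P=B=TU$ is the upper triangular Borel subgroup and $\sigma=\chi=\boxtimes_{i=1}^n\chi_i$.

\subsection{The choice of a type}
For $l\ge1$, call $i$ and $j$ \emph{$l$-equivalent} if $\chi_i=\chi_j$ on $1+\pp^l$, and let $l_{ij}$ be the least such $l$. These equivalence relations become coarser as $l$ grows, so we may order the $\chi_i$ in such a way that all their classes are intervals. Put
\[
J=\{g\in K: g_{ij}\in\pp^{l_{ij}}\text{ for }i>j\},
\]
and let $\lambda$ be the character of $J$ which equals $\chi$ on $T(\oo)$ and is trivial on $J\cap U$ and $J\cap\bar U$. This pair is due to Howe \cite{How}. It is a Bushnell--Kutzko type for $s$ \cite[\S8]{BK99}, the one used in \cite{N2}, and it is visibly in good position.

Let $Q=LR$ be the standard parabolic subgroup whose blocks are the $1$-equivalence classes. Put $N=U\cap L$ and $\bar N=\bar U\cap L$. Proposition \ref{key} will take us from $Q$ to $G$, and the next lemma takes us from $B$ to $Q$.

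\subsection{The tame part}

\begin{lemma}\label{tame}
Let $X$ be a finite-dimensional representation of $L(\oo)$. Suppose that every irreducible representation $\pi$ of $L$ with $\Hom_{L(\oo)}(X,\pi)\neq0$ has cuspidal support on $T$. Then every vector of $X$ fixed by $T(\pp)N(\oo)$ is fixed by $\bar N(\pp)$.
\end{lemma}

We use one fact about $\GL_2(k)$. Each character $\theta$ of $\mathbb F_{q^2}^\times$ with $\theta\ne\theta^q$ gives an irreducible cuspidal representation of dimension $q-1$ with central character $\theta|_{k^\times}$ \cite[\S6.4]{BH}. Every character of $k^\times$ is such a central character, since at most two of its $q+1$ extensions satisfy $\theta=\theta^q$.

\begin{proof}
Choose real numbers $y_1>\dots>y_n$, linearly independent over $\mathbb Q$. For $t>0$, consider the parahoric subgroup of $L$ and its pro-$p$ radical given by
\begin{align*}
\mathcal P_t&=\{g\in L:\ \det g\in\oo^\times,\ \nu(g_{ij})\ge t(y_j-y_i)\text{ for all }i,j\},\\
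\mathcal P_t^+&=\{g\in L:\ \nu((g-1)_{ij})>t(y_j-y_i)\text{ for all }i,j\}.
\end{align*}
The group $D_t=K\cap\mathcal P_t^+=(\bar N\cap\mathcal P_t^+)\,T(\pp)N(\oo)$ decreases with $t$. It contains $\bar N(\pp)$ for small $t$, and it fixes the given vector for large $t$. It is therefore enough to show that $X^{D_t}$ does not depend on $t$.

The group $D_t$ changes only at the discrete set of $t$ for which $t(y_j-y_i)$ is an integer for some $i>j$ in the same block. Fix such a $t$. By linear independence the pair $(i,j)$ is unique, so
\[
\mathsf G=\mathcal P_t/\mathcal P_t^+\simeq\GL_2(k)\times(k^\times)^{n-2}.
\]
The $(i,j)$ entry of $\mathsf G$ comes from elements of positive valuation, and the $(j,i)$ entry from elements of negative valuation. Hence $\mathsf B=(K\cap\mathcal P_t)/D_t$ is the lower triangular Borel subgroup of $\mathsf G$, and its unipotent radical is $\mathsf N=D_{t-\varepsilon}/D_t$ for small $\varepsilon>0$. We must show that $\mathsf N$ acts trivially on $X^{D_t}$.

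Suppose not, and let $\mathsf Z$ be the centre of $\mathsf G$. Then $X^{D_t}$ contains a character $\omega\boxtimes\psi$ of $\mathsf Z\times\mathsf N$ with $\psi\ne1$. Choose an irreducible cuspidal representation $\rho$ of $\mathsf G$ with central character $\omega$. It has dimension $q-1$ and no $\mathsf N$-fixed vector, and $\mathsf B$ permutes the non-trivial characters of $\mathsf N$ transitively. So $\rho|_{\mathsf B}\simeq\ind_{\mathsf{ZN}}^{\mathsf B}(\omega\boxtimes\psi)$, and $\Hom_{\mathsf B}(\rho,X^{D_t})\ne0$. It follows that the inflation of $\rho$ to $\mathcal P_t$ occurs in
\[
\ind_{K\cap\mathcal P_t}^{\mathcal P_t}X\subseteq\ind_{L(\oo)}^LX.
\]

The representation on the right is finitely generated, and by hypothesis its irreducible quotients have cuspidal support on $T$. It is the direct sum of its Bernstein components \cite{Ber}, so the same is true of all its irreducible subquotients. Thus $\rho$ occurs in a principal series $i_{TN}^L\chi'$. By the Iwasawa and Bruhat decompositions, the double cosets $\mathcal P_t\backslash L/TN$ are represented by permutation matrices $w\in L$. Mackey's formula now gives a non-zero vector of $\rho$ fixed by some $\mathcal P_t\cap wNw^{-1}$. The image of this group in $\mathsf G$ is $\mathsf N$ or its opposite, which contradicts the cuspidality of $\rho$.
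\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{B}]
Let $V$ be typical, and define $H$ and $E=V\otimes\lambda^{-1}$ by \eqref{HE}. We have $H\cap Q=\bar N(\pp)T(\pp)U(\oo)$, and we claim that
\[
E^{J\cap B}\subseteq E^{H\cap Q}=E^H.
\]

For the inclusion, pick an index $i$ in each block of $L$, and let $\phi$ be the character of $L$ given by $\chi_i\circ\det$ on that block. Then $\phi=\chi$ on $T(\pp)$. By \eqref{frob}, Lemma \ref{tame} applies to $X=V^{R(\oo)}\otimes\phi^{-1}$. A vector of $E^{J\cap B}$, viewed in $X$, is fixed by $T(\pp)N(\oo)$. It is therefore fixed by $\bar N(\pp)$, and so lies in $E^{H\cap Q}$.

For the equality, consider a character of $T(\oo)$ occurring in $E^{H\cap Q}$. By Lemma \ref{levi}(1) it is $\boxtimes_i\,\chi_{w(i)}\chi_i^{-1}$ for some permutation $w$. It is trivial on $T(\pp)$, so $w$ preserves each block of $L$. The character is then trivial on the elements $z_a$ attached to $Q$, and Proposition \ref{key} applies.

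This proves \eqref{incl}, hence \eqref{goal}. The theorem follows from Lemma \ref{change} and (T1).
\end{proof}

\begin{remark}\label{shortcut}
For $q>3$ the trace argument suffices by itself. Run the proof of Proposition \ref{key} with $B$ in place of $Q$. By Lemma \ref{levi}(1), $z_1+\dots+z_n$ acts on $V^{U(\oo)}$ as the scalar $c=\sum_i\chi_i(\zeta)$. So on $E^{H\cap B}$ we have, for each $a$,
\[
\chi_a(\zeta)\cdot1=c\,z_a^{-1}-\sum_{i\ne a}\chi_i(\zeta)\,z_iz_a^{-1}.
\]
Since $\zeta^{-1}\not\equiv1,\zeta\pmod\pp$, each matrix $z_a^{-1}$ or $z_iz_a^{-1}$ has the same centraliser in $H_a$ as in $H_{a-1}$. Taking traces gives $\dim E^{H_a}=\dim E^{H_{a-1}}$. Hence $E^{H\cap B}=E^H$, which implies \eqref{incl}.
\end{remark}

\section{Typical representations for $\GL_3(F)$}

\begin{proof}[Proof of Theorem \ref{C}]
Up to conjugacy, the Levi subgroup of $s$ is $\GL_3(F)$, $\GL_2(F)\times F^\times$ or $T$. These three cases are Theorems \ref{pas}, \ref{A} and \ref{B} respectively.
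\end{proof}

\end{document}
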